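\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dd}{\,{\rm d}}

\title[The majorant problem beyond the Tomas--Stein exponent]
{The Hardy--Littlewood majorant problem for arithmetic sets beyond the Tomas--Stein exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enlarge the range of exponents in which the sparse sets of Krause, Mirek and Trojan are known to have the Hardy--Littlewood majorant property. For their whole class the distance from the threshold to $2$ is divided by at least three. For the sets $\{\lfloor n^c\rfloor : n\in\NN\}$ this gives $p>2+4(c-1)$. We then go below this exponent for every $1<c\le 3/2$, and for $c\le 21/20$ we reach
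\[
p>2+\tfrac{96}{25}(c-1).
\]
When $c<25/24$ this range contains exponents at which the corresponding $L^2$ restriction estimate is false.
\end{abstract}

\maketitle

\section{Introduction}
For $A\subseteq\NN$ let $A_N=A\cap[1,N]$, and let $e(x)=e^{2\pi i x}$. The set $A$ has the \emph{majorant property} in $L^p$ if
\begin{equation}\label{eq:maj}
\sup_{|a_n|\le1}\Big\|\sum_{n\in A_N}a_ne(n\xi)\Big\|_{L^p(\TT)}
\le \mathbf C_p\Big\|\sum_{n\in A_N}e(n\xi)\Big\|_{L^p(\TT)}
\end{equation}
with $\mathbf C_p$ independent of $N$. The question goes back to Hardy and Littlewood \cite{HL}, who saw that every set has this property if $p$ is an even integer. For other $p>2$ no constant serves all sets, by a theorem of Bachelis \cite{Ba}, and the loss can be a power of $N$, see \cite{GR,MS}. On the other hand, Green \cite{G} established \eqref{eq:maj} for the primes and all $p\ge2$.

The frequencies $|\xi|\le 1/(100N)$ show that the norm on the right of \eqref{eq:maj} is $\gtrsim|A_N|N^{-1/p}$. Thus \eqref{eq:maj} follows from
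\begin{equation}\label{eq:inf}
\Big\|\sum_{n\in A_N}a_ne(n\xi)\Big\|_{L^p(\TT)}\lesssim |A_N|N^{-1/p}\|a\|_{\ell^\infty},
\end{equation}
which in turn follows from the restriction estimate
\begin{equation}\label{eq:two}
\Big\|\sum_{n\in A_N}a_ne(n\xi)\Big\|_{L^p(\TT)}\lesssim |A_N|^{1/2}N^{-1/p}\|a\|_{\ell^2}.
\end{equation}

Krause, Mirek and Trojan \cite{KMT} introduced a family of sparse sets $\mathbf B_\pm$, recalled below, which depends on two parameters $c_1=1/\gamma_1$ and $c_2=1/\gamma_2$. For $c_1\in[1,2)$ and $c_2\in[1,6/5)$ they obtained \eqref{eq:maj}, by way of \eqref{eq:two}, in the range
\begin{equation}\label{eq:KMT}
p\ge p(c_1,c_2)=2+\frac{12(1-\gamma_2)}{\gamma_1+3\gamma_2-3}.
\end{equation}
The primes in these sets were treated by Daskalakis \cite{D}. The model case is the Piatetski-Shapiro set $\{\lfloor n^c\rfloor:n\in\NN\}$, where \eqref{eq:KMT} reads $p\ge2+12(c-1)/(4-3c)$. For this set Sun, Du and Pan \cite[Section 4]{SDP} proved \eqref{eq:inf}, in a weighted form, for
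\begin{equation}\label{eq:SDP}
p>2+\frac{4(c-1)}{2-c},\qquad 1<c<2.
\end{equation}
With the fourth moment bound of Robert and Sargos \cite{RS} as input, the same method gives all $p>4$; see also \cite{CCH} for related restriction estimates. These are the best ranges known to us. We improve \eqref{eq:KMT} whenever $c_2>1$, and we improve both ranges for the Piatetski-Shapiro set whenever $1<c\le3/2$.

\subsection{Statement of the results}
We start with the class of functions from \cite{KMT}.

\begin{definition}
For $c\in[1,2)$ the class $\calR_c$ consists of the increasing convex functions $h:[x_0,\infty)\to[1,\infty)$ given by
\[
h(x)=x^c\exp\Big(\int_{x_0}^x\frac{\vartheta(t)}t\dd t\Big),
\]
where $\vartheta$ is of class $C^2$ and $x^j\vartheta^{(j)}(x)\to0$ as $x\to\infty$ for $j=0,1,2$. If $c=1$ one also requires that $\vartheta$ is positive and decreasing, that $x^j\vartheta^{(j)}(x)=o(\vartheta(x))$ for $j=1,2$, that $\vartheta(x)\gtrsim_\varepsilon x^{-\varepsilon}$ for every $\varepsilon>0$, and that $h(x)/x\to\infty$. We call $h$ \emph{smooth} if $\vartheta\in C^\infty$ and $x^j\vartheta^{(j)}(x)\to0$ for every $j$.
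\end{definition}

Let $h_i\in\calR_{c_i}$ have inverse $\varphi_i$, for $i=1,2$. Let $\psi$ take values in $(0,1/2]$ and satisfy $\psi(x)\simeq\varphi_2'(x)$ for large $x$. No condition on the derivatives of $\psi$ is needed. Put
\[
\mathbf B_\pm=\big\{n\in\NN:\{\pm\varphi_1(n)\}<\psi(n)\big\}.
\]
If $h_1=h_2=h$ has inverse $\varphi$ and $\psi(x)=\varphi(x+1)-\varphi(x)$ for large $x$, then $\mathbf B_-$ agrees, up to finitely many elements, with
\[
\mathbf A=\{\lfloor h(n)\rfloor:n\in\NN\}.
\]

\begin{theorem}\label{thm:1}
Let $c_1,c_2\in[1,2)$ satisfy $3\gamma_2>1+\gamma_1$. Then \eqref{eq:two}, and hence the majorant property \eqref{eq:maj}, holds for $\mathbf B_\pm$ whenever
\begin{equation}\label{eq:p1}
p>p_1=2+\frac{4(1-\gamma_2)}{\gamma_2-|\gamma_1-\gamma_2|}.
\end{equation}
\end{theorem}

The hypothesis is satisfied if $c_2<3/2$ or $c_2\le c_1$. Since $\gamma_2-|\gamma_1-\gamma_2|\ge\gamma_1+3\gamma_2-3$, we have $p_1-2\le\frac13(p(c_1,c_2)-2)$ throughout the range of \cite{KMT}. For the sets $\mathbf A$ we get $p_1=4c-2$. This is the exponent which the Tomas--Stein argument would give if the exponential sum over $\mathbf A$ had square root cancellation. Our main result goes past it.

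\begin{theorem}\label{thm:2}
Let $1<c\le3/2$ and let $h\in\calR_c$ be smooth, for instance $h(x)=x^c$. Then \eqref{eq:inf}, and hence the majorant property \eqref{eq:maj}, holds for $\mathbf A$ whenever
\begin{equation}\label{eq:p2}
p>4c-2-\min\Big\{\frac{4(c-1)}{25},\frac{2-c}{115}\Big\}.
\end{equation}
For $c\le21/20$ this is the range $p>2+\frac{96}{25}(c-1)$.
\end{theorem}

For $h(x)=x^c$ the estimate \eqref{eq:two} fails when $p<2+4(c-1)/c$, see Proposition \ref{prop:lim}. So for $c<25/24$ Theorem \ref{thm:2} cannot be deduced from \eqref{eq:two}. We do not obtain \eqref{eq:maj} for all $p>2$, and that problem stays open. The natural conjecture for \eqref{eq:inf} is the range $p>2c$. It is an analogue of Montgomery's conjecture on Dirichlet polynomials, and in Section \ref{sec:6} we check that it would imply the Kakeya conjecture for Minkowski dimension in every $\RR^d$.

Let us describe the proofs and their sources. Theorem \ref{thm:1} adapts the Hal\'asz--Montgomery method with Huxley's subdivision \cite{Hu,M}. For Dirichlet polynomials the resulting bound was improved by Guth and Maynard \cite{GM}, who use special properties of the logarithm; see also \cite{Gu}. Our route to Theorem \ref{thm:2} is different. If a level set is spread over many short intervals, we use a fourth moment estimate that depends on the fourth derivative of the phase. Related $L^4$ arguments occur in work on the fractal uncertainty principle \cite{DZ,CD}. If the level set lies in few intervals, then wave packets with many different velocities must pass through these intervals, and a sum-difference inequality forbids this. The use of Kakeya-type information to beat the Tomas--Stein exponent, and of sum-difference inequalities to obtain such information, is due to Bourgain \cite{B1,B4}. Our inequality is built from an argument of Katz and Tao \cite{KT1,KT2}.

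Throughout, $\|x\|$ is the distance from $x$ to $\ZZ$, and $\widehat F(\eta)=\int_\RR F(t)e(-t\eta)\dd t$. Implied constants may depend on $p$, $\varepsilon$, $h_1$, $h_2$ and $\psi$.

\section{Basic properties of the sets $\mathbf B_\pm$}
Let $h\in\calR_c$ have inverse $\varphi$, and let $\gamma=1/c$. We have $xh'/h=c+\vartheta$ and $x^2h''/h=(c+\vartheta)(c+\vartheta-1)+x\vartheta'$. Hence, as $x\to\infty$,
\begin{equation}\label{eq:phi}
\frac{x\varphi'(x)}{\varphi(x)}\to\gamma,\qquad
x^{-\varepsilon}\lesssim-\frac{x^2\varphi''(x)}{\varphi(x)}\lesssim1 .
\end{equation}
In particular $\varphi(x)=x^{\gamma+o(1)}$, $\varphi(2x)\simeq\varphi(x)$, and
\begin{equation}\label{eq:potter}
\varphi(y)\lesssim(y/x)^{\gamma-\varepsilon}\varphi(x)\qquad\text{for large } y\le x .
\end{equation}
We write $\mathbf B$ for either of the sets $\mathbf B_\pm$.

\begin{proposition}\label{prop:count}
Under the hypotheses of Theorem \ref{thm:1}, for large $N$,
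\[
|\mathbf B\cap(N,2N]|\simeq|\mathbf B_N|\simeq\varphi_2(N).
\]
\end{proposition}

\begin{proof}
Since $\psi\simeq\varphi_2(N)/N$ on $(N,2N]$, it suffices to show that an arc of length $\delta\simeq\varphi_2(N)/N$ contains $\simeq\delta N$ of the points $\varphi_1(n) \bmod 1$, $N<n\le2N$. By the Erd\H os--Tur\'an inequality in the form \cite[Chapter 1, Theorem 1]{M}, for every $M\in\NN$ this number differs from $\delta N$ by at most
\[
\frac N{M+1}+2\Big(\frac1{M+1}+\delta\Big)\sum_{m=1}^M\Big|\sum_{N<n\le2N}e(m\varphi_1(n))\Big|.
\]
Take $M=\lceil2/\delta\rceil$, so that the first term is at most $\delta N/2$. Put $X=\varphi_1(N)$. By \eqref{eq:phi} and van der Corput's second derivative test \cite[Theorem 2.2]{GK}, the inner sum is $\lesssim N^\varepsilon\big((mX)^{1/2}+N(mX)^{-1/2}\big)$. The second term is therefore at most
\[
N^{(1+\gamma_1-\gamma_2)/2+o(1)}+N^{(1-\gamma_1+\gamma_2)/2+o(1)}.
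\]
This is $o(\delta N)$, because $3\gamma_2>1+\gamma_1$ and $\gamma_1+\gamma_2>1$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}
The theorem will follow from its dyadic version.

\begin{proposition}\label{prop:dy}
Let $p>p_1$, let $N\in\NN$ be large, and let $f(\xi)=\sum_{n\in\mathbf B\cap(N,2N]}a_ne(n\xi)$. Then
\[
\|f\|_{L^p(\TT)}\lesssim\varphi_2(N)^{1/2}N^{-1/p}\|a\|_{\ell^2}.
\]
\end{proposition}

We first prove two lemmas on the real line. Set
\[
X=\varphi_1(N),\qquad K=N/\varphi_2(N),\qquad\phi(\eta)=\varphi_1(N\eta)/X .
\]
By \eqref{eq:phi}, on $[1/2,4]$ we have $\phi'\simeq1$ and $|\phi''|\ge\kappa$, where $\kappa=N^{o(1)}$. For a large constant $C_0$ let
\[
\Omega=\{\eta\in[1,3]:\|X\phi(\eta)\|\le C_0/K\}.
\]
Every interval $\tau$ satisfies
\begin{equation}\label{eq:Om}
|\Omega\cap\tau|\lesssim K^{-1}(|\tau|+X^{-1}).
\end{equation}
Fix a Schwartz function $w$ with $|w|\ge1$ on $[0,1]$ and $\widehat w$ supported in $[-1/4,1/4]$. For an interval $I$ with left endpoint $t_I$ put $w_I(t)=w((t-t_I)/|I|)$.

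\begin{lemma}\label{lem:loc}
If $\widehat F$ is supported in $\Omega$ and $|I|=kX$ with $k\ge1$, then
\[
\|Fw_I\|_2^2\lesssim \frac kK\|F\|_2^2 .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$|\widehat{Fw_I}|^2\le(|\widehat{w_I}|*\ind\Omega)(|\widehat{w_I}|*|\widehat F|^2)$.
The function $\widehat{w_I}$ is $O(kX)$ and lives on an interval of length at most $1/(kX)$. So the first factor is $O(k/K)$ by \eqref{eq:Om}, and the second has integral $O(\|F\|_2^2)$.
\end{proof}

\begin{lemma}\label{lem:hux}
If $\widehat F$ is supported in $\Omega$ and $\|F\|_2\lesssim1$, then for all $V>0$
\[
\int_{\{|F|>V\}}|F|^2\lesssim\frac1K+\frac1{\kappa XK^2V^4}.
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor\min\{K,\delta\kappa XK^2V^4\}\rfloor$ with a small constant $\delta$. If $k=0$ the claim is trivial. Otherwise let $|I|=kX$ and $G=Fw_I$. On the support of $\widehat G$ we have $\eta\in[1/2,4]$ and $\|X\phi(\eta)\|\le C/k$. Adding $O(1)$ translates of a multiple of the Fej\'er kernel, we find a nonnegative polynomial $\nu(y)=\sum_{|m|\le k}\nu_me(my)$ with $|\nu_m|\lesssim1/k$ and $\nu(y)\ge1$ for $\|y\|\le C/k$. For $m\ne0$ van der Corput's lemma gives
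\[
\sup_t\Big|\int_{1/2}^4e(mX\phi(\eta)+t\eta)\dd\eta\Big|\lesssim(\kappa|m|X)^{-1/2}.
\]
Let $E=\{t\in I:|F(t)|>V\}$ and $g=\ind EG$. Then
\[
\|g\|_2^4=|\langle G,g\rangle|^2\le\|G\|_2^2\int_{1/2}^4|\widehat g|^2\,\nu(X\phi)
\lesssim\|G\|_2^2\Big(\frac{\|g\|_2^2}k+\frac{\|g\|_1^2}{(\kappa kX)^{1/2}}\Big).
\]
Using $\|g\|_1^2\le|E|\|g\|_2^2$ and Lemma \ref{lem:loc}, we obtain
\[
\int_E|F|^2\le\|g\|_2^2\lesssim\frac{\|G\|_2^2}k+\frac{k^{1/2}|E|}{K(\kappa X)^{1/2}}
\le\frac{\|G\|_2^2}k+\delta^{1/2}V^2|E|.
\]
For small $\delta$ the last term is absorbed by the left side. We sum over a partition of $\RR$ into intervals $I$. Since $\sum_I|w_I|^2\lesssim1$, the total is $O(1/k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dy}]
Let $\|a\|_{\ell^2}=1$, so that $\|f\|_\infty^2\lesssim\varphi_2(N)$. The inequalities $3\gamma_2>1+\gamma_1$ and $\gamma_1+\gamma_2>1$ give $p_1<6$. In view of the bound for $\|f\|_\infty$ we may assume that $p<6$.

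Put $T=\max\{N,KX\}$ and $F(t)=T^{-1/2}w(t/T)f(t/N)$. Then $\widehat F$ is a sum of disjoint bumps of width at most $1/T$ around the points $n/N$. Hence it is supported in $\Omega$, and $\|F\|_2=\|w\|_2$. The interval $[0,T]$ contains at least $T/(2N)$ periods of $f(t/N)$. So Lemma \ref{lem:hux} yields
\[
\int_{\{|f|>V\}}|f|^2\lesssim\frac1K+\min\Big\{1,\frac Y{V^4}\Big\},\qquad
Y=\frac{T^2}{\kappa XK^2}=N^{\gamma_2+|\gamma_1-\gamma_2|+o(1)}.
\]
Multiplying by $(p-2)V^{p-3}$ and integrating over $0<V\le\|f\|_\infty$, we get
\[
\|f\|_p^p\lesssim N^{-1}\varphi_2(N)^{p/2}+Y^{(p-2)/4}.
\]
The first term dominates if $\frac{p-2}4(\gamma_2-|\gamma_1-\gamma_2|)>1-\gamma_2$, which is \eqref{eq:p1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Split $\mathbf B_N$ into a bounded set and dyadic blocks, and apply Proposition \ref{prop:dy} to each block. We have $p>p_1\ge4c_2-2\ge2c_2$, that is, $\gamma_2/2>1/p$. By \eqref{eq:potter} the bounds sum to $O(\varphi_2(N)^{1/2}N^{-1/p}\|a\|_{\ell^2})$. Proposition \ref{prop:count} turns this into \eqref{eq:two}.
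\end{proof}

\section{Two auxiliary estimates}

\subsection{The estimate for a fourth moment}
Let $\Phi$ be a smooth real function on a compact interval $I_0$, with
\begin{equation}\label{eq:nd}
|\Phi''|\gtrsim1,\qquad|\Phi''\Phi^{(4)}-(\Phi''')^2|\gtrsim1 .
\end{equation}
Let $A$ be smooth and supported in a fixed compact subset of the interior of $I_0$. The constant below depends on $\Phi$ and $A$ only through \eqref{eq:nd} and bounds for finitely many derivatives.

\begin{lemma}\label{lem:L4}
Let $Y\ge1$ and let $\calT\subset[0,1)$ be $Y^{-1/2}$-separated. Then
\[
G(s)=\sum_{t\in\calT}\beta_tA(s-t)e(Y\Phi(s-t))
\]
satisfies $\|G\|_{L^4(\RR)}\lesssim Y^\varepsilon|\calT|^{1/8}\|\beta\|_{\ell^2}$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is large and that $\calT$ lies in one dyadic interval of small fixed length $\rho_0$. Then all arguments of $\Phi$ below lie in $I_0$. We discard the coefficients smaller than $Y^{-1}\|\beta\|_{\ell^2}$ and sort the others dyadically. It then suffices to prove $\int|G|^4\lesssim Y^{2\varepsilon}b^{5/2}$ when $|\beta_t|\le1$ and $b=|\calT|$.

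For a half-open dyadic interval $Q$ let $n_Q=|\calT\cap Q|$. Consider the maximal $Q$ with $|Q|\le\rho_0$ and $0<n_Q|Q|\le1$. They partition $\calT$ and have length at least $Y^{-1/2}/2$. There are $O(\log Y)$ possible lengths, so we may keep only the intervals of one length $\rho$. Let $M$ be their number. We claim that
\begin{equation}\label{eq:M}
M^2\sum_Qn_Q^2\lesssim b^{5/2}.
\end{equation}
If $\rho=\rho_0$ then $M\le1$ and this is clear. Otherwise the parent of each $Q$ contains more than $1/(2\rho)$ points, so $M\le4\rho b$. Also $M\le1/\rho$, whence $M^2\lesssim\rho b^{3/2}$. Since $\sum_Qn_Q^2\le b/\rho$, the claim follows.

Let $G_Q$ be the part of $G$ with $t\in Q$. On expanding fourth powers we meet oscillatory integrals with phases $Y\Psi$, where
\[
\Psi(s)=\Phi(s-t_1)+\Phi(s-t_2)-\Phi(s-t_3)-\Phi(s-t_4).
\]
We show first that
\begin{equation}\label{eq:flat}
\int\Big|\sum_QG_Q\Big|^4\lesssim1+Y^\varepsilon M^2\sum_Q\int|G_Q|^4 .
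\end{equation}
Insert a smooth nonnegative partition of unity at scale $\rho$, and let $\zeta$ be one of its members, centred at $s_0$. Call $(Q_1,\dots,Q_4)$ resonant if $|\Psi'(s_0)|\le Y^\varepsilon\rho$ when $t_i$ is the centre of $Q_i$. For a non-resonant quadruple and any $t_i\in Q_i$, we have $|\Psi'|\gtrsim Y^\varepsilon\rho$ on the support of $\zeta$, while all derivatives of $\Psi$ are $O(1)$. Hence the $j$th derivative of $1/\Psi'$ is $O(Y^{-\varepsilon}\rho^{-1-j})$. Each integration by parts then gains a factor $O(Y^{-1-\varepsilon}\rho^{-2})=O(Y^{-\varepsilon})$, so these quadruples contribute $O(1)$ in total. As $|\Phi''|\gtrsim1$, any three entries of a resonant quadruple leave $O(Y^\varepsilon)$ choices for the remaining one. Thus each $Q$ occurs in $O(Y^\varepsilon M^2)$ resonant quadruples. The inequality $\prod_i|G_{Q_i}|\le\sum_i|G_{Q_i}|^4$ now gives \eqref{eq:flat}.

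By \eqref{eq:M} and \eqref{eq:flat} it remains to show that $\int|G_Q|^4\lesssim n_Q^2$. For $t_1,\dots,t_4\in Q$ put
\[
x=t_1-t_3,\qquad y=t_1-t_4,\qquad z=t_3+t_4-t_1-t_2,\qquad u=s-t_1 .
\]
Then $\Psi=\Phi(u)+\Phi(u+x+y+z)-\Phi(u+x)-\Phi(u+y)$. Adding and subtracting $\Phi(u+x+y)$, we find
\[
\Psi^{(j)}(s)=z\big(\Phi^{(j+1)}(u)+O(\rho)\big)+xy\big(\Phi^{(j+2)}(u)+O(\rho)\big).
\]
So all derivatives of $\Psi$ are $O(|z|+|xy|)$. If $\rho_0$ is small, \eqref{eq:nd} also gives
\[
|\Psi'|+|\Psi''|\gtrsim|z|+|xy| .
\]
We cut the range of $s$ into $O(1)$ intervals on each of which $\Psi'$ or $\Psi''$ has this size. By van der Corput's lemma the integral is $O((1+Y|xy|)^{-1/2})$. If moreover $|z|\ge C|xy|+Y^{-1/2}$ with $C$ large, then $|\Psi'|\gtrsim|z|$ and the integral is $O(Y^{-10})$. Given $t_1,t_3,t_4$, only $O(1+Y^{1/2}|xy|)$ points $t_2$ fail this condition. Therefore
\[
\int|G_Q|^4\lesssim1+\sum_{t_1,t_3,t_4}\Big((1+Y|xy|)^{-1/2}+|xy|^{1/2}\Big).
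\]
The $i$th nearest neighbour of $t_1$ is at distance $\gtrsim iY^{-1/2}$, so the right side is
\[
\lesssim n_Q\sum_{0\le i,j<n_Q}(1+ij)^{-1/2}+n_Q^3\rho\lesssim n_Q^2. \qedhere
\]
\end{proof}

\subsection{The sum-difference estimate}
We shall need a sum-difference inequality whose slopes can be found in any subset of $\{1,\dots,k\}$ with much more than $k^{1/2}$ elements. Such a set need not contain a three-term progression, so we use another pattern. For the general dependence of these inequalities on the slopes see \cite{T}.

\begin{definition}
A \emph{configuration} is a tuple of eight distinct integers $(m_i,n_i)_{i=0}^3$ with
\[
m_0+2n_0=m_1+2n_1=m_2+2n_2,\qquad m_0+n_0=m_3+n_3 .
\]
\end{definition}

\begin{lemma}\label{lem:conf}
The set $\{1,\dots,k\}$ contains at most $k^5$ configurations. If $\sigma^2k$ is large enough, then every subset $S$ with $|S|\ge\sigma k$ contains $\gtrsim\sigma^8k^5$ of them.
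\end{lemma}

\begin{proof}
A configuration is determined by $m_0,n_0,n_1,n_2,n_3$. For at most $\sigma^2k^2/2$ pairs $(m_0,n_0)\in S^2$, one of the numbers $m_0+2n_0$ and $m_0+n_0$ has fewer than $\sigma^2k/10$ representations of the same form by elements of $S$. Thus $\gtrsim\sigma^2k^2$ pairs with $m_0\ne n_0$ remain. Each extends in $\gtrsim(\sigma^2k)^3$ ways, since distinctness excludes only $O(1)$ choices for each new pair.
\end{proof}

We write $H$ for Shannon entropy.

\begin{lemma}\label{lem:ent}
Let $L=(x,d)$ be a random variable with finitely many values in $\ZZ^2$, and put $L(m)=x+md$. If $H(L(m))\le \mathfrak h$ for all eight entries $m$ of a configuration, then
\[
H(d)+6H(L)\le13\,\mathfrak h .
\]
\end{lemma}

\begin{proof}
Put $L(\infty)=d$ and $H_r=H(L(r))$ for $r\in\QQ\cup\{\infty\}$. We begin with an entropy form of the argument in \cite{KT1,KT2}. Let $r_0\in\QQ$ and $r_i,s_i\ne r_0$ for $i=1,2,3$. Put $u_i=1/(r_i-r_0)$ and $v_i=1/(s_i-r_0)$, with $1/\infty=0$. We claim that if $u_1\ne u_2$ and $v_i=\alpha u_i+\beta$ for some $\alpha\ne0$ and $\beta$, then
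\begin{equation}\label{eq:KT}
H_{s_3}+3H(L)\le2H_{r_0}+H_{r_1}+H_{r_2}+H_{r_3}+H_{s_1}+H_{s_2}.
\end{equation}
Let $L'=(x',d')$ be a conditionally independent copy of $L$ given $y=L(r_0)$. Then $H(L,L')=2H(L)-H_{r_0}$. The variables $L(r_i)$ and $L'(s_i)$ are nonzero multiples of $d+u_iy$ and $d'+v_iy$. The variable
\[
Z=d'-\alpha d+\beta y=(d'+v_iy)-\alpha(d+u_iy)
\]
is a function of $(L(r_1),L'(s_1))$ and also of $(L(r_2),L'(s_2))$. These two pairs together determine $(L,L')$, so by submodularity
\[
H(Z)+H(L,L')\le H_{r_1}+H_{s_1}+H_{r_2}+H_{s_2}.
\]
Next, $L'(s_3)$ is a function of $(Z,L(r_3))$ and also of $L'$, and these together determine $(L,L')$. Hence
\[
H_{s_3}+H(L,L')\le H(Z)+H_{r_3}+H(L).
\]
Adding the two inequalities gives \eqref{eq:KT}.

Let $z=(m_0+n_0)/2$. We first take
\[
r_0=n_0,\qquad(r_1,r_2,r_3)=(m_1,m_2,m_0),\qquad(s_1,s_2,s_3)=(n_2,n_1,z).
\]
With $q_i=m_i-n_0$ we have
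\[
u=\Big(\frac1{q_1},\frac1{q_2},\frac1{q_0}\Big),\qquad
v=\Big(\frac2{q_0-q_2},\frac2{q_0-q_1},\frac2{q_0}\Big).
\]
The affine relation holds with $\alpha=2q_1q_2/((q_0-q_1)(q_0-q_2))$. So $H_z\le7\mathfrak h-3H(L)$. We then take
\[
r_0=m_0,\qquad(r_1,r_2,r_3)=(m_3,z,n_0),\qquad(s_1,s_2,s_3)=(m_3,n_3,\infty).
\]
With $q=m_3-m_0$ and $q'=n_3-m_0$ we have
\[
u=\Big(\frac1q,\frac2{q+q'},\frac1{q+q'}\Big),\qquad v=\Big(\frac1q,\frac1{q'},0\Big),
\]
and the relation holds with $\alpha=(q+q')/q'$. Thus $H(d)+3H(L)\le6\mathfrak h+H_z$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
We keep the notation of Section \ref{sec:3}, with $h_1=h_2=h$. Now $N=KX$ and $K=X^{c-1+o(1)}$. The function $\phi$ is the inverse of $y\mapsto h(Xy)/h(X)$. Since $h$ is smooth, $\phi(\eta)\to\eta^{1/c}$ with all derivatives, locally uniformly on $(0,\infty)$, as $N\to\infty$. In particular we may take $\kappa\simeq1$.

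Let $f(\xi)=\sum_{n\in\mathbf A\cap(N,2N]}a_ne(n\xi)$ with $|a_n|\le1$, and put
\[
F(t)=(NX)^{-1/2}w(t/N)f(t/N).
\]
Then $\widehat F(\eta)=K^{1/2}\sum_na_n\widehat w(N\eta-n)$. Hence, by \eqref{eq:Om},
\begin{equation}\label{eq:F}
|\widehat F|^2\lesssim K\ind\Omega,\qquad\|F\|_2\lesssim1,\qquad\|F\|_\infty^2\lesssim1/K .
\end{equation}
For $V>0$ define
\[
E=\{t\in[0,N]:V<|F(t)|\le2V\},\qquad\lambda=\int_E|F|^2,\qquad v=KX^{1/2}V^2 .
\]
Lemma \ref{lem:hux} says that
\begin{equation}\label{eq:hux}
\lambda\lesssim K^{-1}+v^{-2}.
\end{equation}
This is trivial for $v\le1$. The next estimate gives a saving down to $v=X^{-1/48}$.

\begin{proposition}\label{prop:lv}
For every $\varepsilon>0$,
\[
\lambda\lesssim X^\varepsilon\big(K^{-1/3}+(X^{1/48}v)^{-24/241}\big).
\]
\end{proposition}

\subsection{Preliminary reductions}
Fix $\varepsilon>0$ so small that $X^\varepsilon\le K^{1/10}$, and let $N$ be large. We write $P\lessapprox Q$ if $P\lesssim X^{C\varepsilon}Q$ for an absolute constant $C$. We may assume that $\lambda\ge X^\varepsilon K^{-1/3}$. Put
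\[
k=\lceil X^\varepsilon\lambda^{-2}\rceil,\qquad D=(kX)^{1/2}.
\]
Then $k\le K^{2/3}$, $D\le X$ and $D^2\le N$.

Partition $\RR$ into intervals $J$ of length $D$. Those with $|E\cap J|\le X^{-10}$ contribute negligibly to $\lambda$. Sorting the others dyadically, we find $a>0$ such that the intervals with $a/2<|E\cap J|\le a$ carry a part $\gtrsim\lambda/\log X$ of the integral. We call these intervals \emph{active}. From now on $E$ denotes the part of the level set in the active intervals, $g=\ind EF$, and $\lambda=\|g\|_2^2$. It suffices to bound this new $\lambda$, which satisfies
\begin{equation}\label{eq:k}
\lambda\ge K^{-1/3},\qquad X^{\varepsilon/2}\le k\lambda^2\lessapprox1 .
\end{equation}
By Lemma \ref{lem:loc}, an interval of length $D^2=kX$ meets $O(b)$ active intervals, where
\begin{equation}\label{eq:b}
b=\frac k{KV^2a},\qquad\text{so that}\qquad ab=\frac{k^{1/2}D}v .
\end{equation}

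Fix $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,4]$. Let $U_m$ be the Fourier multiplier with symbol $\chi(\eta)e(-mX\phi(\eta))$. For $1\le m\le k$ the definition of $\Omega$ gives $\|U_mF-F\|_2\lesssim k/K=o(\lambda^{1/2})$. Since $\langle F,g\rangle=\lambda$, we get
\begin{equation}\label{eq:inv}
\operatorname{Re}\langle U_mF,g\rangle\ge\lambda/2,\qquad1\le m\le k .
\end{equation}
We shall draw two inequalities from \eqref{eq:inv}.

\subsection{The estimate from the fourth moment}
Here we show that
\begin{equation}\label{eq:A}
\lambda^4D^2\lessapprox a^3b^{3/2}.
\end{equation}
Averaging \eqref{eq:inv} over $m$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:cs}
\lambda^2\lesssim\int\chi\,\Big|\frac1k\sum_{m=1}^ke(mX\phi)\Big|^2|\widehat g|^2
\le\frac\lambda k+\frac2k\sum_{m=1}^k|\langle U_mg,g\rangle| .
\end{equation}
Fix $m$ and put $Y=mX$. Define $\Phi(u)=u\eta-\phi(\eta)$, where $\phi'(\eta)=u$. By stationary phase with a parameter (see \cite[Section 1.1]{S}), the kernel of $U_m$ is
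\[
\mathcal K(t)+O\big(Y^{-100}(1+|t|)^{-2}\big),\qquad\mathcal K(t)=Y^{-1/2}A(t/Y)e(Y\Phi(t/Y)).
\]
Here $A$ is supported in a fixed compact subset of $(0,\infty)$, and $A$ and its derivatives are bounded uniformly in $m$ and $N$. As $N\to\infty$, the function $\Phi$ converges locally, with all derivatives, to a nonzero multiple of $u^{-1/(c-1)}$. For this limit $\Phi''\neq0$ and $(\log|\Phi''|)''\ne0$. So \eqref{eq:nd} holds.

Let $I$ be an interval of length $Y$. For each active $J$ choose a measure preserving parametrization $y\mapsto t_J(y)$ of $E\cap I\cap J$ by the interval $(0,|E\cap I\cap J|)$. Omitting undefined terms, we have
\[
\mathcal K*(g\ind I)=\int_0^a\sum_Jg(t_J(y))\,\mathcal K(\cdot-t_J(y))\dd y .
\]
For fixed $y$ the $O(b)$ points $t_J(y)$ split into two $D$-separated sets, and $D/Y\ge Y^{-1/2}$. We rescale by $Y$ and apply Lemma \ref{lem:L4}. The inequalities of Minkowski and Cauchy--Schwarz give
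\[
\|\mathcal K*(g\ind I)\|_4\lessapprox Y^{-1/4}b^{1/8}\int_0^a\Big(\sum_J|g(t_J(y))|^2\Big)^{1/2}\dd y
\le Y^{-1/4}b^{1/8}a^{1/2}\|g\ind I\|_2 .
\]
This convolution is supported in a bounded dilate $I^*$ of $I$. By H\"older's inequality, $\|g\ind{I^*}\|_{4/3}\lesssim(ab)^{1/4}\|g\ind{I^*}\|_2$. Summing over a partition of $\RR$ into intervals $I$, we obtain
\[
|\langle U_mg,g\rangle|\lessapprox(mX)^{-1/4}a^{3/4}b^{3/8}\lambda+X^{-100}.
\]
We insert this into \eqref{eq:cs}. By \eqref{eq:k} the terms $\lambda/k$ and $X^{-100}$ are negligible. Thus $\lambda\lessapprox D^{-1/2}a^{3/4}b^{3/8}$, which is \eqref{eq:A}.

\subsection{The estimate from wave packets}
Here we show that
\begin{equation}\label{eq:B}
\lambda^{56}D^7\lessapprox k^7a^6b^7 .
\end{equation}
Fix a real $\varrho\in C_c^\infty(-1/2,1/2)$ with $\sum_j\varrho(x-j/2)^2=1$. For $l,j\in\ZZ$ define $W_{l,j}$ by
\[
\widehat{W_{l,j}}(\eta)=D^{1/2}\varrho(D\eta-j/2)e(-lD\eta).
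\]
Expansion in Fourier series shows that these functions form a Parseval frame for $L^2(\RR)$. So $F=\sum c_{l,j}W_{l,j}$ with $\sum|c_{l,j}|^2\lesssim1$, where
\[
c_{l,j}=D^{1/2}F_j(lD),\qquad\widehat{F_j}(\eta)=\varrho(D\eta-j/2)\widehat F(\eta).
\]
We consider only the $O(D)$ indices $j$ with $F_j\ne0$. By \eqref{eq:F} and \eqref{eq:Om} we have $\|F_j\|_2^2\lesssim1/D$. This is the essential use of the boundedness of the $a_n$. Let $\Lambda$ be an interval of length $D$, and let $I=\{Dl:l\in\Lambda\}$. The spectrum of $F_jw_I$ lies in an interval of length $O(1/D)$. By the Plancherel--P\'olya inequality and Lemma \ref{lem:loc},
\begin{equation}\label{eq:dir}
\sum_{l\in\Lambda\cap\ZZ}|c_{l,j}|^2\le D\sum_{l\in\ZZ}|(F_jw_I)(lD)|^2\lesssim\|F_jw_I\|_2^2\lesssim\frac k{KD}.
\end{equation}

Put $d_j=\lfloor D\phi'(j/(2D))\rfloor$. Then $d_j=O(D)$, and each value $d_j$ comes from $O(1)$ indices $j$. For $1\le m\le k$ we have $mX\le D^2$. Taylor expansion of $\phi$ at $j/(2D)$ and integration by parts therefore give, for every $R$,
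\begin{equation}\label{eq:wp}
|U_mW_{l,j}(t)|\lesssim_RD^{-1/2}\big(1+|t/D-l-md_j/k|\big)^{-R}.
\end{equation}
In particular,
\begin{equation}\label{eq:pt}
|\langle U_mW_{l,j},g\rangle|\lesssim VaD^{-1/2}.
\end{equation}
Let
\[
S_{l,j}=\big\{1\le m\le k:\operatorname{dist}(l+md_j/k,\,D^{-1}E)\le X^\varepsilon\big\}.
\]
If $S_{l,j}\ne\emptyset$ then $|l|\lesssim N/D=DK/k$.

We expand $F$ in \eqref{eq:inv} and average over $m$. By \eqref{eq:wp} the terms with $m\notin S_{l,j}$ are negligible, and so are the remaining terms with $|c_{l,j}|\le X^{-100}$. After dyadic pigeonholing we find $\alpha,\sigma>0$ and a set $\calP$ of pairs $(l,j)$ with $|c_{l,j}|^2\simeq\alpha$ and $\sigma k\le|S_{l,j}|<2\sigma k$, such that
\begin{equation}\label{eq:pig}
\frac\lambda{(\log X)^2}\lesssim\frac{\alpha^{1/2}}k\sum_{(l,j)\in\calP}\sum_{m\in S_{l,j}}|\langle U_mW_{l,j},g\rangle| .
\end{equation}
Put $\mu=\alpha|\calP|\lesssim1$. For each $m$ we have $\sum_{l,j}|\langle U_mW_{l,j},g\rangle|^2\le\lambda$. By the Cauchy--Schwarz inequality the right side of \eqref{eq:pig} is $\lesssim(\sigma\mu\lambda)^{1/2}$. By \eqref{eq:pt} it is also $\lesssim(\mu|\calP|)^{1/2}\sigma VaD^{-1/2}$. Hence
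\begin{equation}\label{eq:sig}
\sigma\gtrsim\frac\lambda{(\log X)^4},\qquad|\calP|\gtrapprox\frac{\lambda^2D}{\mu\sigma^2V^2a^2}.
\end{equation}

There is an interval $\Lambda$ of length $D$ which contains $l$ for a proportion $\gtrsim k/K$ of the pairs in $\calP$. By \eqref{eq:k} and \eqref{eq:sig} the number $\sigma^2k$ is large. Lemma \ref{lem:conf} and averaging then give one configuration and a set $\calP'\subseteq\calP$ with
\begin{equation}\label{eq:P}
|\calP'|\gtrsim\sigma^8\frac kK|\calP|,
\end{equation}
such that $l\in\Lambda$ and $S_{l,j}$ contains this configuration for every $(l,j)\in\calP'$.

Choose $(l,j)\in\calP'$ and $s\in\{0,\dots,k-1\}$ uniformly and independently. Let $L=(kl+s,d)$ with $d=d_j$. If $m$ belongs to the configuration, then $DL(m)/k$ lies in a fixed interval of length $O(D^2)$, and within $2X^\varepsilon D$ of $E$. So the integer $L(m)$ takes $\lessapprox kb$ values, and
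\[
\exp H(L(m))\lessapprox kb .
\]
The map $(l,j,s)\mapsto L$ has fibres of size $O(1)$. By \eqref{eq:sig}, \eqref{eq:P} and \eqref{eq:b},
\[
\exp H(L)\gtrsim k|\calP'|\gtrapprox k\sigma^6\lambda^2\mu^{-1}bD/a .
\]
By \eqref{eq:dir}, each value of $d$ is taken on $O(k/(KD\alpha))$ elements of $\calP'$. By \eqref{eq:P} its probability is $O(1/(\sigma^8\mu D))$, so
\[
\exp H(d)\gtrsim\sigma^8\mu D .
\]
Lemma \ref{lem:ent} now gives
\[
\sigma^8\mu D\,\big(k\sigma^6\lambda^2\mu^{-1}bD/a\big)^6\lessapprox(kb)^{13}.
\]
Since $\mu\lesssim1$ and $\sigma\gtrapprox\lambda$, this implies \eqref{eq:B}.

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Proposition \ref{prop:lv}]
Multiply the square of \eqref{eq:A} by the cube of \eqref{eq:B}, and use \eqref{eq:b}. This gives
\[
\lambda^{176}D^{25}\lessapprox k^{21}(ab)^{24}=k^{33}D^{24}v^{-24}.
\]
As $D=(kX)^{1/2}$ and $k\lessapprox\lambda^{-2}$, we obtain $\lambda^{241}\lessapprox X^{-1/2}v^{-24}$. Since $\varepsilon$ is arbitrary, the proposition follows.
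\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eq:potter} and Proposition \ref{prop:count} it suffices to show that $\|f\|_p\lesssim XN^{-1/p}$. Since $\|f\|_\infty\lesssim X$, we may assume that $\theta=(p-2)/2<2$. The required bound follows from $\int_0^N|F|^p\lesssim K^{-1-\theta}$. Decomposing into level sets with $V$ a power of $2$, we have to prove
\begin{equation}\label{eq:goal}
\sum_V\lambda v^\theta\lesssim X^{\theta/2}/K .
\end{equation}
By \eqref{eq:F} only $v\lesssim X^{1/2}$ occur. For $v\ge K^{1/2}$ we have $\lambda\lesssim1/K$ by \eqref{eq:hux}, so these terms sum to $O(X^{\theta/2}/K)$. The terms with $v\le X^{-1/48}$ sum to $O(X^{-\theta/48})$.

For the remaining $O(\log X)$ terms we have both $\lambda\lesssim v^{-2}$ and Proposition \ref{prop:lv}. Note that $v^\theta\min\{v^{-2},K^{-1/3}\}\le K^{-(2-\theta)/6}$. The quantities $v^{-2}$ and $(X^{1/48}v)^{-24/241}$ agree at $v=X^{1/916}$. So on $v\ge X^{-1/48}$ their minimum times $v^\theta$ is largest at $v=X^{-1/48}$ or at $v=X^{1/916}$. Hence
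\[
\lambda v^\theta\lesssim X^\varepsilon\big(X^{-\theta/48}+X^{-(2-\theta)/916}+K^{-(2-\theta)/6}\big).
\]
Since $K=X^{c-1+o(1)}$, the bound \eqref{eq:goal} holds provided that
\[
\theta>\frac{48}{25}(c-1),\qquad\theta>2(c-1)-\frac{2(2-c)}{457},\qquad\theta>\frac{4(c-1)}{4-c}.
\]
The first two conditions follow from \eqref{eq:p2}. The third follows from the first, as $c\le3/2$.
\end{proof}

\section{Concluding remarks}\label{sec:6}
We end with the obstructions mentioned in the introduction. The arguments for (i) and (iii) are those of Bourgain for Dirichlet polynomials \cite{B2,B3}, transferred to our setting.

\begin{proposition}\label{prop:lim}
Consider the sets $\{\lfloor n^c\rfloor:n\in\NN\}$ with $1<c<2$.
\begin{enumerate}
\item[(i)] The estimate \eqref{eq:two} fails for $2\le p<6-4/c$.
\item[(ii)] The estimate \eqref{eq:inf} fails for $2\le p<2c$.
\item[(iii)] Suppose that there are $c$ arbitrarily close to $1$ for which \eqref{eq:inf} holds for all $p>2c$. Then for each $\eta>0$, a set $W\subset\ZZ$ containing a progression of length $\lfloor M^\eta\rfloor$ with every difference $1\le d\le M$ has at least $M^{1-o(1)}$ elements.
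\end{enumerate}
\end{proposition}

The conclusion of (iii) is known to imply that Besicovitch sets in $\RR^d$ have upper Minkowski dimension $d$ for every $d$, see \cite{B2,B3} and the introduction of \cite{GR2}.

\begin{proof}
Let $X$ be a large integer and $N=\lceil(2X)^c\rceil$. With $a_n=1$ the left side of \eqref{eq:inf} is $\gtrsim X^{1/2}$ by Parseval's identity, and this gives (ii).

Put $K=X^{c-1}$ and $\ell=\lfloor X^{1-c/2}\rfloor$. For $0\le j\le X/\ell-1$ let $n_j=X+j\ell$ and $\alpha_j=cn_j^{c-1}\in[K,4K]$. Then $\lfloor(n_j+u)^c\rfloor=n_j^c+\alpha_ju+O(1)$ for $0\le u<\ell$. Hence, for a small constant $\delta$ and any real $\theta_j$, the function
\[
f_j(\xi)=\sum_{0\le u<\ell}e(-u\theta_j)\,e\big(\xi\lfloor(n_j+u)^c\rfloor\big)
\]
satisfies $|f_j(\xi)|\ge\ell/2$ whenever $|\xi|\le\delta$ and $\|\alpha_j\xi-\theta_j\|\le\delta/\ell$. This set has measure $\gtrsim1/\ell$. So \eqref{eq:two} forces $\ell^{1/2-1/p}\lesssim X^{1/2-c/p}$, that is, $p\ge6-4/c$. This proves (i).

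For (iii), fix an admissible $c$ with $2(c-1)/c<\eta$ and take $X\simeq M^{2/c}$. Then $K\ell\simeq M$ and $K=o(M^\eta)$. Let $W'$ be the set of least nonnegative residues of $W$ modulo $\lfloor\delta KM/2\rfloor$. A progression of length $\lfloor\delta K/4\rfloor$ and difference at most $M$ wraps around at most once. So $W'$ contains a progression $y_j+ud_j$ of length $\simeq K$ with difference $d_j=\lfloor KM/\alpha_j\rfloor$. We have
\[
\frac{y_j+ud_j}{KM}=\frac{y_j}{KM}+\frac u{\alpha_j}+O(1/M).
\]
Take $\theta_j=\alpha_jy_j/(KM)$, and let $E$ be the $C/M$-neighbourhood of $W'/(KM)$, with $C$ large. Then $\int_E|f_j|^2\gtrsim\ell$ for each $j$. Averaging over signs, we find $f=\sum_j\pm f_j$ with $\int_E|f|^2\gtrsim X$. H\"older's inequality and \eqref{eq:inf} give $X\lesssim|E|^{1-2/p}X^{2-2c/p}$. Therefore
\[
|W|\gtrsim M|E|\gtrsim MX^{-(p-2c)/(p-2)},
\]
and it remains to let $p$ decrease to $2c$.
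\end{proof}

\end{document}
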